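\documentclass[a4paper,reqno,oneside,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm,url}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\title{The minimal dimension of locally conformally product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C18, 53C29, 11R27, 11B30}
\keywords{Conformal geometry, Weyl structure, number fields, units}

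\begin{document}

\begin{abstract}
The universal cover of a compact locally conformally product (LCP) manifold splits as $\RR^q\times N$, and the similarity ratios of its fundamental group form a free abelian group of some rank $r$. Flamencourt showed that $q$, $\dim N$ and $r$ can each be arbitrarily large. We study which values they can take simultaneously. This amounts to finding the least dimension $\mu(q,r)$ of an LCP manifold with given $q$ and $r$. We prove that $\mu(q,r)\sim q\,\varphi(r/\log_2 q)$ when $q$ and $r$ tend to infinity, where $\varphi$ is an explicit piecewise affine function. We also find the order of magnitude of $\mu(q,r)$ for all $q,r$, and its exact value when $r=1$ or $q\le 2$. In particular, the supremum of $q/\dim M$ over LCP manifolds $M$ of rank $r$ equals $2/3$ for $r=1$ and tends to $1/4$ as $r$ grows.
\end{abstract}

\maketitle

\section{Introduction}

A closed Weyl structure on a compact conformal manifold $M$ lifts to the Levi-Civita connection of a metric on the universal cover $\widetilde M$, and the deck transformations are similarities of this metric. When they are not all isometries, the holonomy is strongly constrained. Belgun and Moroianu \cite{BM} expected it to be flat or irreducible, but Matveev and Nikolayevsky \cite{MN} found a third possibility. Kourganoff \cite{Kou} proved that in this remaining case $\widetilde M$ is the product of a Euclidean space $\RR^q$ and an irreducible incomplete manifold $N$. Such manifolds $M$ are called {\it locally conformally product}, or {\it LCP}.

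Three integers are attached to an LCP manifold: $q$, $\dim N$, and the rank $r$ of the group of similarity ratios. Flamencourt \cite{Fla24} proved that the ratios are algebraic units, and that each of the three integers can be arbitrarily large. His examples, which include the manifolds of Oeljeklaus and Toma \cite{OT}, are torus bundles built from number fields. Since then, the Gauduchon metric has been shown to be adapted to the splitting \cite{MP}, solvmanifolds of low dimension have been studied \cite{ABM}, and the torus fibration underlying an LCP manifold has been described \cite{Fla25,FZ25}. Most recently, Flamencourt and Zeghib \cite{FZ26} characterized the monodromy groups of these fibrations and placed them inside cocompact arithmetic groups.

These results do not tell which triples $(q,\dim N,r)$ occur. The restrictions known to us concern special cases: for instance $q\le2$ when $\dim N=2$, by \cite{Kou,MMP}. On the side of examples, copies of a number field with one complex place give manifolds of dimension about $qr/2$, and one might expect this to be optimal. We will see that it is not.

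Our goal is to determine the least dimension $\mu(q,r)$ of an LCP manifold with given $q$ and $r$. All larger dimensions occur, so this function describes the set of possible triples. Throughout, $\log$ is the logarithm in base $2$. Our main result (Theorem~\ref{main}) is that
\begin{equation}\label{asympt}
\mu(q,r)=(1+o(1))\;q\,\varphi\Big(\frac{r}{\log q}\Big)\quad\text{as }\min(q,r)\to\infty,
\end{equation}
where
\begin{equation}\label{phi}
\varphi(\alpha):=\min_{k\in\ZZ,\ k\ge2}\ 2k\max\Big(1,\frac{\alpha}{k-1}\Big).
\end{equation}
Thus $\mu(q,r)\sim4q$ as long as $r\le\log q$, while $\mu(q,r)\sim 2qr/\log q$ when $r/\log q\to\infty$. In between, the graph of $\varphi$ alternates slopes and plateaus. For all $q$ and $r$, we show that $\mu(q,r)$ lies within absolute constant factors of $q+qr/\log(2q)$, and we compute it exactly when $r=1$ or $q\le2$. The lower bounds hold for every LCP manifold, with no assumption on its monodromy or on the leaf closures of its flat foliation.

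The paper is organized as follows. Section~\ref{prel} recalls the required facts on LCP manifolds and number fields, and proves two combinatorial lemmas. The first is related to a theorem of Axenovich and Sagdeev \cite{AS} on layers of the hypercube. The second is a weighted form of Freiman's theorem on sets of doubling less than $3/2$ \cite{Fre}.

Section~\ref{props} contains the lower bounds. We attach to an LCP manifold a Galois orbit in a rational vector space, together with many centrally symmetric subsets of this orbit, and we apply the two lemmas to this configuration. Conjugate units of equal modulus have been studied before, in particular in connection with Oeljeklaus--Toma manifolds \cite{DS,Dub,DV,PV}. The constant $2/3$ that we obtain in rank one is familiar in that setting: see \cite[Lemma 4.1]{AGKN} for the conjugates of smallest modulus of a single unit.

In Section~\ref{examples} we construct matching examples. We use the torus bundles of \cite{Fla24}, over a surface as in \cite{FZ26}. The new ingredient is their monodromy, whose eigenvalues are products of conjugates of relative units. These products are modelled on the type norms of the theory of complex multiplication \cite{ST}.

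\section{Preliminaries}\label{prel}

\subsection{Locally conformally product manifolds}
All manifolds are connected. An LCP manifold $(M,c,D)$ is a compact conformal manifold with a closed, non-exact Weyl structure $D$ which is non-flat and has reducible holonomy. The lift of $D$ is the Levi-Civita connection of a metric $h_D$ on $\widetilde M$. The group $\Gamma:=\pi_1(M)$ acts by similarities of $h_D$, and their ratios define a non-trivial morphism $\lambda:\Gamma\to\RR_+^*$.

By \cite[Theorem 1.5]{Kou}, $(\widetilde M,h_D)=\RR^q\times(N,g_N)$, where $q\ge1$ and $N$ is irreducible, non-flat and incomplete. The factors are the {\it flat part} and the {\it non-flat part}. The {\it rank} of $M$ is the rank $r\ge 1$ of $\lambda(\Gamma)$, and we say that $M$ has {\it type} $(q,r)$.

Let $\bar P$ be the closure of the projection of $\Gamma$ to $\mathrm{Sim}(N)$, and let $\bar P^0$ be its identity component. We need the following results, from \cite[Lemmas 4.1, 4.9, 4.13 and 4.18]{Kou} (see also \cite{Fla25}) and \cite[Propositions 3.10 and 3.12]{Fla24}.

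\begin{theorem}\label{known}
Let $M$ be an LCP manifold of type $(q,r)$.
\begin{enumerate}
\item The Lie group $\bar P$ acts properly on $N$, and $\bar P^0$ is abelian and acts by isometries.
\item The group $\Gamma_0:=\Gamma\cap(\mathrm{Sim}(\RR^q)\times\bar P^0)$ is a cocompact lattice of $\RR^q\times\bar P^0$, where $\RR^q$ stands for the group of translations.
\item The values of $\lambda$ are algebraic units.
\item The product $M\times S^1$ carries an LCP structure of type $(q,r)$.
\end{enumerate}
\end{theorem}

\begin{definition}
For $q,r\ge1$, we denote by $\mu(q,r)$ the least dimension of an LCP manifold of type $(q,r)$.
\end{definition}

Such manifolds exist by Example~\ref{copies} below. The function $\varphi$ of \eqref{phi} equals $4$ on $[0,1]$, and equals $\min\big(2\alpha(1+1/j),\,2j+4\big)$ on $[j,j+1]$ for each integer $j\ge1$. It is therefore continuous. Using the first term for $\alpha\le j+\frac12$ and the second one for $\alpha\ge j+\frac12$, we get
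\begin{equation}\label{phibound}
\max(4,2\alpha)\le\varphi(\alpha)\le\max(4,2\alpha+3).
\end{equation}

\subsection{Number theory}
We use Dirichlet's unit theorem in the following form. If a number field $K$ has $a$ real and $b$ complex places, then $\mathcal O_K^\times$ has rank $a+b-1$, and multiplicatively independent units $u$ have $\RR$-linearly independent vectors $(\ln|\sigma(u)|)_{\sigma:K\to\CC}$.

We also use two standard existence results. First, there is a totally real cyclic field of every degree $n$: take a subfield of the $p$-th cyclotomic field, for a prime $p\equiv1\pmod{2n}$. Second, for $n\ge3$ there is a field of degree $n$ with exactly one complex place and no proper subfield other than $\QQ$. Indeed, congruence conditions at three primes force a polynomial of degree $n$ to have Galois group $\mathfrak S_n$, and by weak approximation they are compatible with having exactly $n-2$ real roots.

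\subsection{Two combinatorial lemmas}
A subgraph with $n$ vertices of two consecutive layers of a hypercube has at most $(\frac14+o(1))\,n\log n$ edges \cite{AS}. We need a version in which the logarithm depends only on the number of parallel edges.

\begin{lemma}\label{graph}
Let $e_1,\dots,e_w$ be linearly independent vectors of a rational vector space, and let $A_0,A_1$ be finite subsets. Consider a bipartite graph on the disjoint union of $A_0$ and $A_1$, with $n$ vertices and $e$ edges. Assume that each edge $(a_0,a_1)$ satisfies $a_1-a_0\in\{e_1,\dots,e_w\}$, and that each $e_i$ arises from at most $q$ edges, where $q\ge 1$. Then
\[
e\le\frac n4\big(L+\sqrt L+4\big),\qquad L:=\log(2q).
\]
\end{lemma}

\begin{proof}
A graph with at least one edge can be cut as follows. Take an edge $(a_0,a_1)$, of direction $e_i$, and a linear form $\ell$ with $\ell(e_i)=1$ and $\ell(e_j)=0$ for $j\ne i$. Let $U$ be the set of vertices where $\ell\le\ell(a_0)$, and let $U'$ be its complement. Their sizes $u,u'$ are positive. The edges between them have direction $e_i$ and join $U\cap A_0$ to $U'\cap A_1$. In particular there are at most $q$ of them, and no two share a vertex.

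Fix $t>0$. We first prove by induction on $n$ that
\begin{equation}\label{step1}
e\le\frac{1+t}4\,n\log n+\frac{|A_0||A_1|}{4tn}.
\end{equation}
This is clear if $e=0$. Otherwise cut the graph, and let $\theta,\theta'$ be the proportions of vertices of $A_0$ in $U,U'$. The number of edges between $U$ and $U'$ is at most
\[
\min\big(\theta u,(1-\theta')u'\big)\le\frac{uu'}n(1+\theta-\theta')\le\frac{uu'}n\Big(1+t+\frac{(\theta-\theta')^2}{4t}\Big),
\]
where we bounded the minimum by the average with weights $u'/n$ and $u/n$. On the other hand,
\begin{align*}
n\log n-u\log u-u'\log u'&\ge\frac{4uu'}n,\\
\frac{|A_0||A_1|}n-u\theta(1-\theta)-u'\theta'(1-\theta')&=\frac{uu'}n(\theta-\theta')^2.
\end{align*}
The first line is the classical bound $-x\log x-(1-x)\log(1-x)\ge4x(1-x)$, and the second is an identity. Adding the estimates \eqref{step1} for $U$ and $U'$ to the bound on the cut completes the induction.

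Put $C:=(L+\sqrt L)/4$. If $n\le2q$, then \eqref{step1} with $t=1/(2\sqrt L)$ and $|A_0||A_1|\le n^2/4$ gives $e\le Cn$. We now prove by induction that
\[
e\le Cn+\max(n-q,0)
\]
for every $n$, which implies the lemma. We may assume $n>2q$ and $e>0$. Cut the graph, and denote the sizes of the two parts by $v\le v'$, so that $v'>q$. The cut has at most $\min(v,q)$ edges. Hence
\[
e\le Cn+\max(v-q,0)+(v'-q)+\min(v,q)=Cn+n-q.\qedhere
\]
\end{proof}

The next proof adapts Freiman's argument \cite{Fre} to functions. The symbol $\EE$ denotes the average over a finite set. We use repeatedly that $ab\ge a+b-1$ for $a,b\in[0,1]$.

\begin{lemma}\label{freiman}
Let $G$ be a finite group, let $F:G\to[0,1]$ have mean $y>0$, and let $J\subset G$ satisfy $|J|/|G|\le\frac32y-\delta$ with $\delta>0$. Let $0<\xi\le\delta y/10$, and assume that
\[
\EE_a\,F(a)F(ga)\le\xi^2\quad\text{for all }g\notin J.
\]
Then $J$ contains a subgroup whose index $k$ satisfies $1/k\ge y-2\xi/y$.
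\end{lemma}

\begin{proof}
Note that $\delta\le3y/2$ and $y\le1$. Call $a\in G$ {\it good} if $\EE_g\one_{G\setminus J}(g)F(ga)\le\xi$, and let $B$ be the set of the other elements. The hypothesis gives $\EE_{a,g}F(a)\one_{G\setminus J}(g)F(ga)\le\xi^2$, so $\EE(\one_BF)\le\xi$. Define
\[
\kappa(h):=\EE_aF(a)F(ah),\qquad H:=\{h\in G:\kappa(h)>2\xi\}.
\]
The set $H$ is non-empty, since $\EE\kappa=y^2>2\xi$.

Let $h\in H$. There is some $a$ such that $a$ and $ah$ are both good, for otherwise $\kappa(h)\le2\,\EE(\one_BF)\le2\xi$. Therefore
\begin{align*}
\kappa(h)=\EE_gF(ga)F(gah)&\ge\EE_g\one_J(g)\big(F(ga)+F(gah)-1\big)\\
&\ge2y-2\xi-\frac{|J|}{|G|}\ge\frac{y+\delta}2.
\end{align*}
For $h,h'\in H$ we deduce
\begin{align*}
\kappa(hh')=\EE_aF(ah^{-1})F(ah')&\ge\EE_aF(a)\big(F(ah^{-1})+F(ah')-1\big)\\
&=\kappa(h)+\kappa(h')-y\ge\delta>2\xi.
\end{align*}
Thus $H$ is a subgroup. If $k$ is its index, then $y^2=\EE\kappa\ge(y+\delta)/(2k)$, whence
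\[
\frac1k\le2y-\frac{2y\delta}{y+\delta}\le2y-\frac{4\delta}5.
\]

For a left coset $C$ of $H$, put $y_C:=\EE(\one_CF)$. Then $\sum y_C=y$ and $\sum y_C^2=\EE(\one_H\kappa)\ge y^2-2\xi$. So some coset $C=bH$ satisfies
\[
\frac1k\ge y_C\ge y-\frac{2\xi}y\ge y-\frac\delta5.
\]
Every $g\in bHb^{-1}$ preserves $C$, so $\EE_aF(a)F(ga)\ge2y_C-1/k\ge2\delta/5>\xi^2$. Hence $bHb^{-1}\subset J$.
\end{proof}

\section{Properties of LCP manifolds}\label{props}

In this section $M$ is an LCP manifold of type $(q,r)$. We set $d:=q+\dim\bar P^0$ and $L:=\log(2q)$.

\subsection{Weights of the monodromy}
The representation in the next lemma was introduced in the proof of \cite[Proposition 3.12]{Fla24}.

\begin{lemma}\label{monodromy}
There is a morphism $\rho:\Gamma\to\mathrm{GL}_d(\ZZ)$ preserving a $q$-dimensional subspace $E\subset\RR^d$, on which each $\rho(\gamma)$ is a similarity of ratio $\lambda(\gamma)$. Moreover, $\dim M\ge d+\min(r,2)$.
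\end{lemma}

\begin{proof}
The group $\Gamma$ acts by conjugation on $\RR^q\times\bar P^0$ and preserves $\Gamma_0$. It therefore acts on the Lie algebra and preserves the full lattice $\exp^{-1}(\Gamma_0)$. This defines $\rho$, with $E=\RR^q$.

The action of $\bar P^0$ on $N$ is proper and effective. Since the group is abelian, all principal isotropy groups coincide, so they are trivial. The principal orbits thus have codimension $\dim M-d$. This number is positive, because a homogeneous Riemannian manifold is complete.

Assume that it equals $1$. By the slice theorem, $N/\bar P^0$ is a connected one-dimensional manifold, possibly with boundary. The discrete group $\bar P/\bar P^0$ acts on it properly and cocompactly, so this group is finite or virtually infinite cyclic. The similarity ratio factors through $\bar P/\bar P^0$, and therefore $r=1$.
\end{proof}

Take a composition series of the $\Gamma$-module $\overline\QQ{}^{\,d}$, where $\overline\QQ\subset\CC$. Its factors remain irreducible over $\CC$. The determinant of each factor is a character of $\Gamma$ with values in algebraic units. As $\Gamma$ is finitely generated, some Galois number field $K\subset\CC$ contains the values of these characters and of $\lambda$. Put
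\[
G:=\mathrm{Gal}(K/\QQ),\qquad V:=\mathrm{Hom}(\Gamma,\mathcal O_K^\times\otimes\QQ).
\]
Then $V$ is a finite-dimensional rational representation of $G$. We write it additively, and fix a $G$-invariant scalar product $(\cdot|\cdot)$ on it. Let $\tau\in G$ be complex conjugation, which may be trivial. The map $p:=(1+\tau)/2$ is an orthogonal projection of $V$.

Let $m\in V$ be the class of $\lambda$, so that $m\ne0$ and $p(m)=m$. We write
\[
m_g:=gm,\qquad W:=\mathrm{Span}_\QQ\{m_g:g\in G\},\qquad w:=\dim W.
\]
Since units have norm $\pm1$, we have $\sum_gm_g=0$.

A composition factor of dimension $n$ and determinant $\delta$ defines the vector $\frac1n[\delta]\in V$, which we count $n$ times. This gives a family $x_1,\dots,x_d$ of vectors, the {\it weights}. We number them so that $x_1,\dots,x_q$ come from the composition factors of $E\otimes\CC$, and we call these the {\it flat weights}.

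\begin{lemma}\label{weights}
\begin{enumerate}
\item The family of weights is $G$-invariant, multiplicities included, and its sum is zero.
\item The family of flat weights is $\tau$-invariant. Each flat weight $x$ satisfies $p(x)=m$, that is, $\tau x=2m-x$.
\item We have $w\ge\dim p(W)\ge r$.
\item If $p(m_g)=m$, then $m_g=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\rho$ is defined over $\QQ$ and $E$ over $\RR$, the two invariance statements follow from the Jordan--H\"older theorem. The sum of the weights is zero because $\det\rho=\pm1$. All eigenvalues of $\rho(\gamma)$ on $E\otimes\CC$ have modulus $\lambda(\gamma)$. Hence a factor of $E\otimes\CC$ of dimension $n$ and determinant $\delta$ satisfies $\delta\bar\delta=\lambda^{2n}$. This proves (1) and (2).

For (3), choose $\gamma_1,\dots,\gamma_r$ with multiplicatively independent ratios. The $\QQ$-linear map
\[
V\to\RR^r,\qquad v\mapsto\big(\ln|v(\gamma_i)|\big)_{1\le i\le r}
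\]
is $\tau$-invariant, so it factors through $p$. By Dirichlet's theorem, the matrix $(\ln|g\lambda(\gamma_i)|)_{i,g}$ has rank $r$. The image of $p(W)$ therefore spans $\RR^r$, which proves (3).

Finally, (4) holds because $m_g$ and $m$ have the same norm and $p$ is an orthogonal projection.
\end{proof}

For a $G$-orbit $X$ of weights, let $\nu_X$ be the common multiplicity of its elements, and let $S_X\subset X$ be the set of those which occur among the flat weights. Then
\begin{equation}\label{count}
d=\sum_X\nu_X|X|,\qquad q\le\sum_X\nu_X|S_X|.
\end{equation}

\subsection{First bounds on the dimension}

\begin{prop}\label{easy}
We have $d\ge q+r$. If $q\ge2$, we also have $d\ge3\lceil q/2\rceil$.
\end{prop}

\begin{proof}
Each $m_g$ is the midpoint of two weights, so $p(W)$ lies in the span of the $p(x_i)$. Since $qm=-\sum_{i>q}p(x_i)$, the vectors $p(x_i)$ with $i>q$ already generate this span. Hence $d-q\ge r$.

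Choose $g$ with $m_g\ne m$, and let $X$ be an orbit of weights. Every $x\in S_X$ satisfies $(x|m)=(m|m)$, so every $x\in gS_X$ satisfies $(x|m_g)=(m|m)$. If $x$ and $2m-x$ both belonged to $gS_X$, we would get $(m|m_g)=(m|m)$, and then $m_g=m$. Thus $\tau$ maps $S_X\cap gS_X$ into $S_X\setminus gS_X$, and
\[
|X|\ge|S_X\cup gS_X|\ge\tfrac32|S_X|.
\]
By \eqref{count}, $d\ge3q/2$. This settles the case of even $q$.

Let $q\ge3$ be odd. Then $\tau$ fixes a flat weight, which must be $m$. So $X=Gm$ is an orbit of weights, and $S_X=\{m\}$ by Lemma~\ref{weights}(4). If $|Gm|\ge3$, this orbit satisfies $|X|-\frac32|S_X|\ge\frac32$, and \eqref{count} gives $d\ge3(q+1)/2$. Otherwise $m_g=-m$. In that case $S_X$ and $gS_X$ are disjoint for every orbit $X$, so $d\ge2q\ge3(q+1)/2$.
\end{proof}

From now on, we fix an orbit $X$ for which $|S_X|/|X|$ is maximal, and we write
\[
S:=S_X,\qquad S_g:=gS,\qquad\eps:=|S|/|X|,\qquad\iota_g(x):=2m_g-x.
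\]
The point reflection $\iota_g$ preserves $S_g$ by Lemma~\ref{weights}(2). By \eqref{count} and Lemma~\ref{monodromy},
\begin{equation}\label{dimeps}
\dim M>d\ge q/\eps.
\end{equation}

\begin{prop}\label{logbound}
We have $2\eps w\le L+\sqrt L+4$. Consequently,
\[
\dim M>\frac{2qr}{L+\sqrt L+4}.
\]
\end{prop}

\begin{proof}
Choose a basis $m_{g_1},\dots,m_{g_w}$ of $W$. We apply Lemma~\ref{graph} with $A_0=-X$, $A_1=X$ and $e_i=2m_{g_i}$. The edges are the pairs $(-x,\iota_{g_i}(x))$, for $1\le i\le w$ and $x\in S_{g_i}$. There are $2|X|$ vertices, and $|S|\le q$ edges in each direction. Thus $w|S|\le\frac12|X|(L+\sqrt L+4)$. The second claim follows from \eqref{dimeps} and $w\ge r$.
\end{proof}

\subsection{LCP manifolds of large rank}
Proposition~\ref{logbound} will turn out to be asymptotically sharp when $r/\log q\to\infty$. In the other ranges, we must take into account that $p$ collapses a substantial part of $W$.

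For functions $u,v$ on $X$, we write $\langle u,v\rangle:=\EE_x\,u(x)v(x)$ and $(gu)(x):=u(g^{-1}x)$.

\begin{lemma}\label{separation}
For every $\eta>0$ there exist a function $F:X\to[0,1]$ and a subset $J\subset G$ such that
\begin{enumerate}
\item $2\eps-1/r\le\EE F\le2\eps$;
\item $\langle F,gF\rangle\le4\eta/\eps$ for all $g\notin J$;
\item $r\le1+3/\eta+(1-|J|/|G|)\,w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transitivity, each $x\in X$ belongs to $S_g$ for exactly $\eps|G|$ elements $g$. The operator
\[
(Tu)(x):=\frac1{\eps|G|}\sum_{g\,:\,x\in S_g}u(\iota_g(x))
\]
is therefore an averaging operator. It is symmetric and commutes with $G$. Define
\[
F:=\one_S+\one_{X\setminus S}\cdot T\one_S.
\]
Then $0\le F\le1$ and $\EE F=2\eps-\langle T\one_S,\one_S\rangle$. If $x$ and $\iota_g(x)$ both lie in $S$, applying $p$ gives $p(m_g)=m$, hence $m_g=m$. Since $|Gm|\ge w\ge r$, at most $|G|/r$ elements $g$ have this property. Thus $\langle T\one_S,\one_S\rangle\le1/r$, which proves (1).

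For a subspace $A\subset p(V)$, put $Z(A):=X\cap p^{-1}(A)$ and
\[
A^+:=A+\mathrm{Span}\{p(m_g):|S_g\cap Z(A)|\ge\eta|X|\}.
\]
The set $\iota_g(S_g\cap Z(A))$ is contained in $X$, and $p$ maps it into the coset $2p(m_g)+A$. Distinct cosets give disjoint subsets of $X$. So the vectors $p(m_g)$ in the definition of $A^+$ lie in at most $1/\eta$ cosets of $A$, and
\[
\dim A^+\le\dim A+1/\eta.
\]
If $p(m_g)\in A^+$, then $\iota_g$ maps $S_g\cap Z(A)$ into $Z(A^+)$. For all other $g$, the set $S_g\cap Z(A)$ has fewer than $\eta|X|$ elements. Hence
\begin{equation}\label{leak}
\langle T\one_{Z(A)},\one_{X\setminus Z(A^+)}\rangle\le\eta/\eps.
\end{equation}

Now set $A_0:=\QQ m$, $A_{j+1}:=A_j^+$, $Z_j:=Z(A_j)$, and
\[
J:=\{g\in G:p(m_g)\in A_3\}.
\]
Since $S\subset Z_0\subset Z_1$, inequality \eqref{leak} gives $\langle F,\one_{X\setminus Z_1}\rangle\le\eta/\eps$. Let $g\notin J$. Then $|S_g\cap Z_2|<\eta|X|$. Using $gF\le\one_{S_g}+T\one_{S_g}$, the symmetry of $T$ and \eqref{leak} again, we find
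\[
\langle gF,\one_{Z_1}\rangle\le\langle\one_{S_g},\one_{Z_1}\rangle+\langle\one_{S_g},T\one_{Z_1}\rangle\le\eta+\Big(\eta+\frac\eta\eps\Big).
\]
Adding these two estimates yields $\langle F,gF\rangle\le2\eta+2\eta/\eps$, which implies (2).

Finally, let $m_{g_1},\dots,m_{g_w}$ be a basis of $W$. For each $h\in G$, the vectors $m_{hg_i}$ also form a basis. On average over $h$, the number of indices $i$ with $hg_i\in J$ is $w|J|/|G|$. The subspace $W\cap p^{-1}(A_3)$ therefore has dimension at least $w|J|/|G|$. It follows that
\[
r\le\dim p(W)\le\dim A_3+(1-|J|/|G|)\,w,
\]
and $\dim A_3\le1+3/\eta$.
\end{proof}

\begin{prop}\label{lower}
Let $M_i$ be LCP manifolds of type $(q_i,r_i)$, with $q_i\to\infty$ and $r_i\to\infty$. Then
\[
\liminf_{i\to\infty}\frac{\dim M_i}{q_i\,\varphi(r_i/\log q_i)}\ge1.
\]
\end{prop}

\begin{proof}
Suppose not, and pass to a subsequence along which the quotient has a limit less than $1$. We mark the objects attached to $M_i$ with the index $i$, and put $\alpha_i:=r_i/\log q_i$.

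By Proposition~\ref{logbound}, $\dim M_i\ge(2-o(1))\,q_i\alpha_i$. In view of \eqref{phibound}, the sequence $\alpha_i$ is bounded. By \eqref{dimeps}, $\eps_i$ is then bounded away from $0$. Passing to a further subsequence, we may assume that $\alpha_i\to\alpha\ge0$ and $\eps_i\to\eps>0$, with
\begin{equation}\label{absurd}
1/\eps<\varphi(\alpha).
\end{equation}

Apply Lemma~\ref{separation} with $\eta_i:=r_i^{-1/2}$, and assume, as we may, that $|J_i|/|G_i|\to f$. Put $y_i:=\EE F_i$ and $\xi_i:=(4\eta_i/\eps_i)^{1/2}$. Then $y_i\to2\eps$ and $\xi_i\to0$. Since $1+3/\eta_i=o(r_i)$, item (3) of the lemma shows that $J_i\ne G_i$ for large $i$. Together with Proposition~\ref{logbound}, it also gives
\begin{equation}\label{rankf}
2\eps\alpha\le1-f.
\end{equation}
For $g\notin J_i$ we have $2y_i-1\le\langle F_i,gF_i\rangle\le\xi_i^2$. Hence $1/\eps\ge4$.

Assume first that $f\ge3\eps$. Then \eqref{rankf} gives $1/\eps\ge2\alpha+3$. By \eqref{phibound}, this contradicts \eqref{absurd}.

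Assume now that $f<3\eps$. Fix a point $x_i\in X_i$, and lift $F_i$ to the function $a\mapsto F_i(ax_i)$ on $G_i$. Its mean is $y_i$, and
\[
\EE_aF_i(ax_i)F_i(gax_i)=\langle F_i,gF_i\rangle.
\]
For large $i$, Lemma~\ref{freiman} applies with $\delta=(3\eps-f)/2$. Thus $J_i$ contains a subgroup of index $k_i$, with $1/k_i\ge2\eps-o(1)$. We have $k_i\ge2$ because $J_i\ne G_i$. The integers $k_i$ are bounded, so we may assume that they all equal some $k$. Then $2\eps\le1/k$ and $f\ge1/k$. With \eqref{rankf}, we obtain
\[
\frac1\eps\ge\max\Big(2k,\frac{2k\alpha}{k-1}\Big)\ge\varphi(\alpha),
\]
which again contradicts \eqref{absurd}.
\end{proof}

\section{Examples of LCP manifolds}\label{examples}

\subsection{General construction}
The following statement is a variant of \cite[Proposition 4.4]{Fla24}. We give the proof because we need the exact dimension of the flat part. By a {\it Galois family} we mean a finite family of characters $\ZZ^r\to\CC^*$, with values in algebraic units, which is invariant under $\mathrm{Gal}(\overline\QQ/\QQ)$, multiplicities included.

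\begin{prop}\label{construction}
Let $\chi_1,\dots,\chi_d$ be a Galois family of characters of $\ZZ^r$. Assume that the subfamily $\chi_1,\dots,\chi_q$ is invariant under complex conjugation, that $|\chi_1|=\dots=|\chi_q|=:\lambda$, and that $\lambda$ is injective. Then there is an LCP manifold of type $(q,r)$ and of dimension $d+\min(r,2)$.
\end{prop}

\begin{proof}
The Galois orbit of a character $\chi$ is indexed by the embeddings of the number field generated by its values. It is the family of eigencharacters of the action of $\ZZ^r$, through $\chi$, on the ring of integers of this field. Taking a direct sum, we get an action of $\ZZ^r$ on $\ZZ^d$ with eigencharacters $\chi_1,\dots,\chi_d$.

The space $\RR^d$ splits into invariant lines and planes, one for each real character and each pair of non-real conjugate characters. This gives an invariant decomposition $\RR^d=E\oplus E'$, where $\dim E=q$ and $\ZZ^r$ acts on $E$ by similarities of ratio $\lambda$, for some scalar product $b$. Since the determinants are $\pm1$, we have $E'\ne0$.

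Let $B$ be a circle if $r=1$, and a closed orientable surface of genus $r$ otherwise. Fix a surjection $\pi_1(B)\to\ZZ^r$. The group $\ZZ^d\rtimes\pi_1(B)$ acts freely, properly and cocompactly on $\RR^d\times\widetilde B$, and the quotient $M$ is a torus bundle over $B$.

On $N:=E'\times\widetilde B$, consider the metrics $g_N=b'_z+g'$, where $b'_z$ is a scalar product on $E'$ depending smoothly on $z\in\widetilde B$ and $g'$ is a metric on $\widetilde B$. We require that $\gamma^*g_N=\lambda(\gamma)^2g_N$ for all $\gamma\in\pi_1(B)$. These metrics are the sections of a bundle over $B$ with non-empty convex fibres. By a partition of unity, they exist and can be prescribed over a small coordinate ball of $B$. Over such a ball we prescribe
\[
g_N=dt^2+e^{2t}\sum_jdy_j^2,
\]
where $t$ is a coordinate of $B$, and the $y_j$ are linear coordinates of $E'$ together with the other coordinate of $B$, if there is one.

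Then $N$ is simply connected, has dimension at least $2$, and has constant curvature $-1$ on an open set. Its holonomy group is therefore $\mathrm{SO}(\dim N)$. The group $\ZZ^d\rtimes\pi_1(B)$ acts on $(E\times N,\,b+g_N)$ by similarities, and their ratios form the group $\lambda(\ZZ^r)\simeq\ZZ^r$. So $M$ is an LCP manifold of rank $r$, and its flat part is exactly $E$.
\end{proof}

\begin{example}\label{copies}
Let $K$ be totally real of degree $r+1$, and choose a subgroup $\ZZ^r\subset\mathcal O_K^\times$. The embeddings of $K$ form a Galois family, and the modulus of each of them is injective on $\ZZ^r$. Taking $q$ copies of this family gives
\[
\mu(q,r)\le q(r+1)+\min(r,2).
\]
\end{example}

\begin{example}\label{oneplace}
Let $K$ have degree $r+2$, exactly one pair $\sigma,\bar\sigma$ of non-real embeddings, and no proper subfield other than $\QQ$. Choose a subgroup $\ZZ^r\subset\mathcal O_K^\times$. Suppose that a unit $u\ne\pm1$ satisfies $|\sigma(u)|=1$. Then $u$ generates $K$ and is conjugate to $u^{-1}$, so $K$ has an automorphism of order $2$. Its fixed field is a proper subfield of degree $(r+2)/2>1$, which is impossible. Thus $|\sigma|$ is injective on $\ZZ^r$, and for even $q$ we get
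\[
\mu(q,r)\le\frac q2(r+2)+\min(r,2).
\]

Now let $r=1$. Let $u$ be a unit of infinite order and let $\sigma'$ be the real embedding, so that $|\sigma(u^2)|=|\sigma'(u^{-1})|$. For odd $q$, take $(q-1)/2$ copies of the family defined by the conjugates of $u^2$, and one copy of the family defined by the conjugates of $u^{-1}$. We conclude that $\mu(q,1)\le3\lceil q/2\rceil+1$ for every $q$.
\end{example}

\subsection{Examples with large flat part and large rank}
To do better, we use units having many conjugates of modulus $1$. Multiplying by such a conjugate, or by its inverse, produces new characters without changing the modulus.

\begin{prop}\label{cubes}
Let $k\ge2$ and $\ell\ge s\ge2$ be integers. For every $q\ge1$ and every $1\le r\le(k-1)\ell+1$,
\[
\mu(q,r)\le\Big\lceil\frac q{s2^{s-1}}\Big\rceil k\ell\,2^s+2k\ell+2.
\]
\end{prop}

\begin{proof}
Let $K\subset\RR$ be a totally real cyclic field of degree $k\ell$, and let $\omega$ generate its Galois group. The embeddings of $K$ are the $\omega^j$, for $j\in\ZZ/k\ell\ZZ$. By weak approximation, there is $\beta\in K$ such that $\omega^j(\beta)<0$ exactly for $j\in\{k,2k,\dots,(\ell-1)k\}$. Put $K':=K(\sqrt\beta)$, and extend each $\omega^j$ to an embedding $\sigma_j$ of $K'$.

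Exactly $(k-1)\ell+1$ places of $K$ have real extensions to $K'$. By Dirichlet's theorem, this is also the rank of the group of units of $K'$ of relative norm $1$. Choose a subgroup $\ZZ^r$ of this group. On $\ZZ^r$ the following properties hold:
\begin{itemize}
\item the two extensions of $\omega^j$ are $\sigma_j$ and $1/\sigma_j$;
\item for $j\in\{k,\dots,(\ell-1)k\}$ these two extensions are complex conjugate, so $|\sigma_j|=1$;
\item $\sigma_0$ is real, so $\lambda:=|\sigma_0|$ is injective.
\end{itemize}

Consider the $k\ell\,2^s$ characters
\[
\chi_{j,\epsilon}:=\prod_{i=0}^{s-1}(\sigma_{j+ik})^{\epsilon_i},\qquad j\in\ZZ/k\ell\ZZ,\quad\epsilon\in\{\pm1\}^s.
\]
An automorphism of $\overline\QQ$ which restricts to $\omega^a$ on $K$ sends each $\sigma_j$ to $(\sigma_{j+a})^{\pm1}$. So these characters form a Galois family.

Let $j=-ik$ with $0\le i<s$, and let $\epsilon_i=1$. One factor of $\chi_{j,\epsilon}$ is then $\sigma_0$. Since $s\le\ell$, all the other factors have modulus $1$. Hence at least $s2^{s-1}$ members of the family have modulus $\lambda$.

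Take $\lceil q/(s2^{s-1})\rceil$ copies of this family, and add the $2k\ell$ embeddings of $K'$. At least $q$ of the resulting characters have modulus $\lambda$. They split into real characters and conjugate pairs, and at least one of them, $\sigma_0$, is real. We can therefore select exactly $q$ of them forming a subfamily invariant under complex conjugation. Proposition~\ref{construction} concludes the proof.
\end{proof}

\begin{example}
For $k=2$ and $\ell=s$, the characters $\chi_{j,\epsilon}$ with $j\in\{0,1\}$ already form a Galois family. It has $2^{s+1}$ members. Those with $j=0$ and $\epsilon_0=1$ have modulus $\lambda$, and complex conjugation permutes them. We obtain LCP manifolds of dimension $4q+2$, with $q=2^{s-1}$ and of rank $s+1$.
\end{example}

\begin{cor}\label{upper}
As $q\to\infty$, we have $\mu(q,r)\le(1+o(1))\,q\,\varphi(r/\log q)$, uniformly in $r\ge1$.
\end{cor}

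\begin{proof}
Put $\alpha:=r/\log q$, and let $k$ realize the minimum in \eqref{phi}. Choose
\[
s:=\lfloor\log q-2\log\log q\rfloor,\qquad\ell:=\max\Big(s,\Big\lceil\frac r{k-1}\Big\rceil\Big).
\]
For large $q$, Proposition~\ref{cubes} gives
\[
\mu(q,r)\le2kq\,\frac\ell s\Big(1+\frac{s(2^s+2)}{2q}\Big)+2.
\]
We have $s2^s=o(q)$ and $s\sim\log q$. Hence $\ell/s\le(1+o(1))\max\big(1,\alpha/(k-1)\big)$, and all the error terms depend only on $q$.
\end{proof}

\subsection{The minimal dimension}
We can now state and prove the main result.

\begin{theorem}\label{main}
For $q,r\ge1$, an LCP manifold of type $(q,r)$ with non-flat part of dimension $n$ exists if and only if $q+n\ge\mu(q,r)$. The function $\mu$ has the following properties.
\begin{enumerate}
\item With $\varphi$ defined by \eqref{phi},
\[
\lim_{\min(q,r)\to\infty}\ \frac{\mu(q,r)}{q\,\varphi(r/\log q)}=1.
\]
\item There is an absolute constant $C$ such that, for all $q,r\ge1$ and $L=\log(2q)$,
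\[
\max\Big(q+r,\ \frac{2qr}{L+\sqrt L+4}\Big)<\mu(q,r)\le C\Big(q+\frac{qr}L\Big).
\]
\item We have $\mu(1,1)=3$, and $\mu(q,1)=3\lceil q/2\rceil+1$ for $q\ge2$. For $r\ge2$, we have $\mu(1,r)=r+3$ and $\mu(2,r)=r+4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{known}(4). Item (1) combines Proposition~\ref{lower} and Corollary~\ref{upper}.

The lower bounds in (2) come from Lemma~\ref{monodromy} and Propositions~\ref{easy} and~\ref{logbound}. The upper bound follows from Corollary~\ref{upper} and \eqref{phibound} when $q$ exceeds an absolute constant, and from Example~\ref{copies} for the remaining values of $q$.

In (3), the lower bounds come from Lemma~\ref{monodromy} and Proposition~\ref{easy}. They are attained by Examples~\ref{copies} and~\ref{oneplace}.
\end{proof}

\begin{cor}
Let $\theta_r$ be the supremum of $q/\dim M$ over all LCP manifolds $M$ of rank $r$. Then $\theta_1=2/3$, $\frac14\le\theta_r\le\frac23$ for every $r$, and $\theta_r\to\frac14$ as $r\to\infty$.
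\end{cor}

\begin{proof}
Proposition~\ref{easy} gives $\theta_r\le2/3$, and Theorem~\ref{main}(3) gives $\theta_1=2/3$. Letting $q\to\infty$ in Corollary~\ref{upper}, with $r$ fixed, shows that $\theta_r\ge1/4$.

Suppose that $q_i/\mu(q_i,r_i)\ge\frac14+\delta$ for some $\delta>0$ and some sequence with $r_i\to\infty$. Since $\mu(q_i,r_i)>r_i$, we have $q_i\to\infty$. As $\varphi\ge4$, this contradicts Theorem~\ref{main}(1).
\end{proof}

\section{Some open questions}

Formula \eqref{asympt} requires both $q$ and $r$ to be large. When one of them is fixed, Theorem~\ref{main} gives only the order of magnitude of $\mu$, apart from the cases $r=1$ and $q\le2$. We therefore ask:
\begin{itemize}
\item For fixed $q\ge3$, how does $\mu(q,r)/r$ behave as $r\to\infty$?
\end{itemize}

Example~\ref{oneplace} shows that $\theta_r\ge2/(r+2)$. This is sharp for $r=1$, but it is less than $1/4$ when $r\ge7$.
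\begin{itemize}
\item Is $\theta_2=1/2$? Is $\theta_r=1/4$ for all large $r$?
\end{itemize}

Finally, the locally conformally K\"ahler Oeljeklaus--Toma manifolds have a flat part of dimension $2$, and it is asked in \cite{Fla24} whether there are other LCP manifolds which are locally conformally K\"ahler. A first step would be to answer the following question:
\begin{itemize}
\item Which types $(q,r)$ occur when the metric $h_D$ is K\"ahler?
\end{itemize}

\end{document}
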